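\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bcount}{\textup{\textsc{BCount}}}
\newcommand{\ecount}{\textup{\textsc{ECount}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Constrained Determinantal Point Processes, One Cost at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Celis, Deshpande, Kathuria, Straszak and Vishnoi showed that a determinantal point process can be sampled exactly under a budget constraint, in polynomial time when the costs are written in unary. Their main theorem covers arbitrary real weights on subsets: an evaluation oracle for the generating polynomial suffices to compute the total weight of the sets within budget. Their proof passes to a univariate polynomial and recovers its coefficients by interpolation. We prove the theorem from a single recurrence, a step of Richardson extrapolation, which deletes all sets of one cost and leaves the sets of a chosen target cost untouched. The proof invokes no other result and makes no case distinction. We also give short proofs of the consequences for sampling and of the companion hardness theorem, and observe that the number of oracle calls is optimal in the worst case up to a factor of two.
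\end{abstract}

\section{Introduction}

Many tasks in machine learning and algorithm design call for a random subset of a data set whose members are unlike one another. Determinantal point processes (DPPs) are a standard model for such subsets. A positive semidefinite (PSD) matrix $L\in\R^{m\times m}$ records the similarities among the items of $[m]=\{1,\dots,m\}$, and a set $S$ is drawn with probability proportional to the principal minor $\det(L_{S,S})$. Often only some sets are admissible. Two typical restrictions are the following.
\begin{itemize}
\item \emph{Partition constraints.} The items fall into groups, and $S$ must contain a prescribed number from each group.
\item \emph{Budget constraints.} Item $i$ has an integer cost $c_i$, and $c(S)=\sum_{i\in S}c_i$ may not exceed a given number $C$.
\end{itemize}
Kulesza and Taskar \cite{KT12} asked when constrained DPPs can be sampled efficiently. For budget constraints, Celis, Deshpande, Kathuria, Straszak and Vishnoi \cite{CDKSV17} gave a dichotomy: counting and sampling take polynomial time if the costs are in unary, while counting is $\#\mathbf{P}$-hard if they are in binary.

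This note gives a more elementary proof of their main theorem, the algorithmic half of the dichotomy. The idea is to remove the unwanted sets directly from the answers of the oracle, one cost at a time. We then derive the sampling results and the other half of the dichotomy by similarly short arguments.

\subsection{Framework and Results}

We use the framework of \cite{CDKSV17}. A function $\mu:2^{[m]}\to\R$ has the \emph{generating polynomial}
\[
g_\mu(x)=\sum_{S\subseteq[m]}\mu(S)\,x^S,\qquad\text{where } x^S=\prod_{i\in S}x_i .
\]
An algorithm sees $\mu$ only through an oracle that returns $g_\mu(x)$ at any point $x\in\R^m$. Arithmetic operations have unit cost (see Remark~\ref{rem:cost} for bit complexity), and a sampler may toss a coin whose bias it has computed. We call $\mu$ \emph{determinantal} if $\mu(S)=\det(L_{S,S})$ for a PSD matrix $L$.

\begin{definition}[Counting]
For $c\in\Z^m$ and $C\in\Z$, put
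\[
\bcount[\mu,c,C]=\sum_{S:\,c(S)\le C}\mu(S),\qquad
\ecount[\mu,c,C]=\sum_{S:\,c(S)=C}\mu(S).
\]
The same names denote the problems of computing these numbers.
\end{definition}

Here is the main theorem of \cite{CDKSV17} (Theorem 1.1 in the arXiv version), with the bounds that our proof gives.

\begin{theorem}[Counting under Budget Constraints]\label{thm:main}
Let $\mu:2^{[m]}\to\R$, $c\in\Z^m$ and $C\in\Z$ be arbitrary, and let $W=\norm{c}_1$. Then $\bcount[\mu,c,C]$ can be computed deterministically with $W+1$ calls to the oracle for $g_\mu$ and $O(m(W+1)+W^3)$ further operations.
\end{theorem}

The proof in \cite{CDKSV17} forms the polynomial $h(z)=g_\mu(z^{c_1},\dots,z^{c_m})$, identifies its coefficients, bounds its degree, and calls an interpolation algorithm. It then modifies $h$ to allow negative costs. Our proof (Section~\ref{sec:counting}) has no auxiliary polynomial, no interpolation subroutine and no second case. The algorithm is one repeated update, and its correctness is read off from one displayed line.

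The earlier proof is already short, and what we gain is in prerequisites and directness. Both proofs ultimately solve a Vandermonde system, and Section~\ref{sec:queries} shows that every deterministic algorithm must rest on a linear identity of the same general kind. Our version also spends more arithmetic: cubic in $W$, where fast interpolation is nearly linear.

The theorem extends to \emph{linear families}
\begin{equation}\label{eq:family}
\cC=\{S\subseteq[m]: c^{(j)}(S)\in K_j\text{ for } j=1,\dots,p\},
\end{equation}
where each $c^{(j)}\in\Z^m$ is nonzero and each $K_j\subseteq\Z$ comes with a membership test. Write $R=\prod_{j=1}^p(\norm{c^{(j)}}_1+1)$. A single budget constraint has $R=W+1$, and a partition constraint with $p$ groups has $R\le(m+1)^p$.

\begin{corollary}[Linear Families \cite{CDKSV17}]\label{cor:family}
Let $\mu$ be determinantal and given by its matrix $L$, and let $\cC$ be as in \eqref{eq:family}. In time polynomial in $m$ and $R$ one can compute $Z=\sum_{S\in\cC}\mu(S)$ and, if $Z>0$, draw $S\in\cC$ with probability exactly $\mu(S)/Z$.
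\end{corollary}

For this corollary, \cite{CDKSV17} use interpolation twice more: in several variables to handle several constraints, and again to condition on the sampler's earlier choices. We obtain both steps by changing the cost vector (Sections~\ref{sec:dpp} and~\ref{sec:sampling}).

The hardness theorem involves the \emph{mixed discriminant} $D(A_1,\dots,A_n)$ of $n\times n$ matrices, which is the coefficient of $y_1\cdots y_n$ in $\det(\sum_i y_iA_i)$.

\begin{theorem}[Hardness under Budget Constraints \cite{CDKSV17}]\label{thm:hard}
From rational PSD matrices $A_1,\dots,A_n$ of order $n$ one can compute in polynomial time a rational PSD matrix $L$, and $c,C$ in binary, such that the determinantal function $\mu$ of $L$ satisfies
\[
\ecount[\mu,c,C]=D(A_1,\dots,A_n).
\]
Consequently, with binary costs, approximating $\ecount$ is at least as hard as approximating mixed discriminants of PSD matrices, and $\bcount$ is $\#\mathbf{P}$-hard.
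\end{theorem}

Our proof (Section~\ref{sec:hard}) bypasses partition families and needs only the definition of the mixed discriminant.

\subsection{Other Related Work}

The closest work is \cite{CDKSV17}, and we keep its idea of raising a common base to the costs. For spanning trees this idea is older; see Barahona and Pulleyblank \cite{BP87} and Broder and Mayr \cite{BM97}. Querying a black box at the successive powers of one point is the method of Ben-Or and Tiwari \cite{BT88}. Our update is the classical elimination step of Richardson extrapolation \cite{RG27}, used here as an exact identity. Composing all the updates applies a Lagrange basis polynomial to the shift operator on sequences, although the proof does not need this fact. We claim none of these devices as new, only their use to prove Theorem~\ref{thm:main} directly.

Two well-known shortcuts prove the theorem under extra assumptions. Averaging over roots of unity requires an oracle that accepts complex points. Kronecker substitution reads the answer from the digits of one very large value of $g_\mu$, which requires integer weights or a known common denominator. Proposition~\ref{prop:lower} shows that no method with a bounded number of queries can handle all real weights.

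The sampler follows the usual self-reduction \cite{JVV86}. The encoding by powers of two in Section~\ref{sec:hard} is folklore for the permanent. Chen and Liu \cite{CL26} have recently given a fully polynomial randomized approximation scheme (FPRAS) for mixed discriminants of PSD matrices. Theorem~\ref{thm:hard} is therefore no longer evidence against approximating $\ecount$, but Remark~\ref{rem:np} supplies such evidence.

\section{Counting with Budget Constraints}\label{sec:counting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every cost $c(S)$ lies in the set $J$ of the $W+1$ integers from $\sum_i\min(c_i,0)$ to $\sum_i\max(c_i,0)$. Ask the oracle for the list
\begin{equation}\label{eq:list}
a_k=g_\mu(2^{kc_1},\dots,2^{kc_m})=\sum_S\mu(S)\,2^{kc(S)},\qquad k=0,\dots,W.
\end{equation}
Fix a target $b\in J$. To \emph{cancel} another cost $d\in J$, replace the list by the following one, which is shorter by one entry:
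\begin{equation}\label{eq:step}
a'_k=\frac{a_{k+1}-2^d a_k}{2^b-2^d}
=\sum_S\left(\mu(S)\,\frac{2^{c(S)}-2^d}{2^b-2^d}\right)2^{kc(S)}.
\end{equation}
This is again a list of the form \eqref{eq:list}, with new weights. Sets of cost $b$ keep their weights, sets of cost $d$ get weight zero, and zero weights stay zero. So after we cancel the $W$ costs $d\ne b$ in turn, the one remaining entry, that with $k=0$, equals $\sum_{S:\,c(S)=b}\mu(S)$. Do this for each $b\in J$, starting from the original list, and add the results with $b\le C$.

Forming the query points takes $O(m(W+1))$ operations, and each of the $W(W+1)$ cancellations takes $O(W)$.
\end{proof}

Since $\ecount[\mu,c,b]=0$ for $b\notin J$, the proof also gives the following.

\begin{corollary}\label{cor:equal}
The bounds of Theorem~\ref{thm:main} suffice to compute $\ecount[\mu,c,b]$ for all $b$ at once.
\end{corollary}

\begin{remark}\label{rem:cost}
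The coordinates of the query points are rationals with $O(W^2)$ bits. By \eqref{eq:step}, every later list entry is a linear combination of the $W+1$ oracle answers, with rational coefficients of $O(W^2)$ bits. Hence, when the answers are rational, the bit complexity is polynomial in $m$, $W$ and their length.
\end{remark}

\section{Determinantal Point Processes}\label{sec:dpp}

For a DPP, the oracle is a single determinant.

\begin{fact}\label{fact:det}
If $\mu(S)=\det(L_{S,S})$ and $X=\operatorname{diag}(x_1,\dots,x_m)$, then $g_\mu(x)=\det(I+XL)$.
\end{fact}

\begin{proof}
Row $i$ of $I+XL$ is the $i$th unit vector plus $x_i$ times row $i$ of $L$. Expand the determinant by linearity in each row. Choosing the second summand exactly in the rows of $S$ contributes $x^S\det(L_{S,S})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}, counting]
Let $r_j=\norm{c^{(j)}}_1+1$. All values $c^{(j)}(S)$ lie in a set $J_j$ of $r_j$ consecutive integers. Put
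\[
B_j=r_1\cdots r_{j-1}\quad(\text{so } B_1=1),\qquad c=\sum_j B_jc^{(j)}.
\]
Then $\norm{c}_1\le\sum_jB_j(r_j-1)=R-1$. Mixed-radix expansions are unique, so the map $(b_1,\dots,b_p)\mapsto\sum_jB_jb_j$ is injective on $J_1\times\dots\times J_p$. Therefore
\[
Z=\sum_{b_1\in J_1\cap K_1}\cdots\sum_{b_p\in J_p\cap K_p}\ecount\Bigl[\mu,\,c,\,\sum_jB_jb_j\Bigr].
\]
There are at most $R$ terms. Corollary~\ref{cor:equal} computes them all, with the oracle supplied by Fact~\ref{fact:det}.
\end{proof}

\section{Hardness Results}\label{sec:hard}

\subsection{Mixed Discriminants}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Write $A_i=\sum_{e\in P_i}v_ev_e^\top$ with rational vectors $v_e$ and disjoint index sets $P_i$.\footnote{This takes polynomial time. Symmetric Gaussian elimination writes a rational PSD matrix as a sum of terms $(r/s)\,uu^\top$, with $u$ rational and $r,s$ positive integers. Now write $r/s=rs/s^2$, expand $rs$ in binary, and note that every power of two is a square or a sum of two equal squares.} Let $V$ have rows $v_e^\top$, and set
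\[
L=VV^\top,\qquad c_e=2^{i-1}\ \text{ for } e\in P_i,\qquad C=2^n-1.
\]
Take $X=\operatorname{diag}(z^{c_e})$. By Fact~\ref{fact:det} and the identity $\det(I+MN)=\det(I+NM)$,
\[
\sum_S\mu(S)z^{c(S)}=\det(I+V^\top XV)=q\bigl(z,z^2,z^4,\dots,z^{2^{n-1}}\bigr),
\quad\text{where } q(y)=\det\Bigl(I+\sum_iy_iA_i\Bigr).
\]
The polynomial $q$ has total degree at most $n$, and its part of degree $n$ is $\det(\sum_iy_iA_i)$. A monomial of $q$ that contributes to $z^C$ thus expresses $2^n-1$ as a sum of at most $n$ powers of two. These powers must be distinct: otherwise, repeatedly merging equal ones would give a binary expansion of $2^n-1$ with fewer than $n$ ones. So the monomial is $y_1\cdots y_n$, and the coefficients of $z^C$ give $\ecount[\mu,c,C]=D(A_1,\dots,A_n)$. Being an equality, this reduction preserves approximations.

If $A_i$ is the diagonal matrix formed from row $i$ of a $0/1$ matrix, then $D(A_1,\dots,A_n)$ is the permanent of that matrix. Computing permanents of $0/1$ matrices is $\#\mathbf{P}$-hard \cite{Val79}. Finally, $\ecount[\mu,c,C]=\bcount[\mu,c,C]-\bcount[\mu,c,C-1]$.
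\end{proof}

\begin{remark}\label{rem:np}
For $L=I$ all weights equal $1$, and deciding whether $\ecount[\mu,c,C]>0$ is the $\mathbf{NP}$-complete Subset Sum problem \cite{Kar72}. Hence $\ecount$ with binary costs has no FPRAS unless $\mathbf{NP}=\mathbf{RP}$.
\end{remark}

\subsection{The Number of Queries}\label{sec:queries}

A standard rank argument shows that the query bound in Theorem~\ref{thm:main} is tight up to a factor of two.

\begin{proposition}\label{prop:lower}
Let $m=2r$, $c=(1,2,4,\dots,2^{r-1},1,2,4,\dots,2^{r-1})$ and $C=2^r-1$. A deterministic algorithm that computes $\bcount[\mu,c,C]$ for every real $\mu$ makes at least $2^r=\norm{c}_1/2+1$ queries in the worst case.
\end{proposition}

\begin{proof}
Let $x^{(1)},\dots,x^{(t)}$ be the queries made when $\mu=0$. If $g_\mu$ vanishes at these points, then the algorithm runs identically on $\mu$, so $\bcount[\mu,c,C]=0$. The linear functional $\mu\mapsto\bcount[\mu,c,C]$ therefore lies in the span of the functionals $\mu\mapsto g_\mu(x^{(j)})$. That is, there are reals $w_j$ with
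\begin{equation}\label{eq:span}
\mathbf{1}[c(S)\le C]=\sum_{j=1}^t w_j\,\bigl(x^{(j)}\bigr)^S\qquad\text{for all } S\subseteq[m].
\end{equation}
So far we have not used the special form of $c$ and $C$. Now view both sides as matrices, with rows indexed by $S\cap[r]$ and columns by $S\setminus[r]$. Each term on the right has rank at most one. The left side is the matrix $(\mathbf{1}[u+v\le2^r-1])_{0\le u,v<2^r}$, which becomes triangular with unit diagonal when its columns are reversed. Hence $t\ge2^r$.
\end{proof}

\section{From Counting to Sampling}\label{sec:sampling}

Fixing part of the sample is itself a linear constraint, so sampling needs no new counting method.

\begin{proof}[Proof of Corollary~\ref{cor:family}, sampling]
For $0\le t\le m$ and $Y\subseteq[t]$, let $Z_t(Y)$ be the total weight of the sets $S\in\cC$ with $S\cap[t]=Y$. This condition on $S$ is equivalent to
\[
|S\cap Y|-|S\cap([t]\setminus Y)|=|Y|,
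\]
which is one more constraint of the type in \eqref{eq:family}, with a cost vector of norm $t\le m$. By the counting part of the corollary, $Z_t(Y)$ can be computed in time polynomial in $m$ and $R$.

Start with $Y=\emptyset$. For $t=1,\dots,m$, add $t$ to $Y$ with probability $Z_t(Y\cup\{t\})/Z_{t-1}(Y)$. The weights are nonnegative and $Z_{t-1}(Y)=Z_t(Y)+Z_t(Y\cup\{t\})$. By induction, each $Y\subseteq[t]$ is thus reached after step $t$ with probability $Z_t(Y)/Z$; in particular, we never divide by zero. For $t=m$ this probability is $\mu(Y)/Z$ if $Y\in\cC$, and zero otherwise.
\end{proof}

Both parts of the proof of Corollary~\ref{cor:family} apply unchanged to any nonnegative $\mu$ given by an oracle for $g_\mu$.

\end{document}
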